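\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}

\begin{document}

\title[Graph Cases of PMT and Penrose via the Gauss Map]{The Graph Cases of the Positive Mass and Penrose Inequalities via the Gauss Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Lam's mass formula and Penrose inequality for asymptotically flat graphs over $\R^n$. The mass formula is the divergence theorem for one vector field, quadratic in the horizontal part of the unit normal. For the Penrose inequality we need neither the Aleksandrov--Fenchel inequality nor a curvature flow. We solve one linear equation on the horizon, use the solution to perturb the Gauss map, and bound the Jacobian by the inequality of arithmetic and geometric means.
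\end{abstract}

\maketitle

\section{Introduction}

According to the positive mass theorem of Schoen and Yau \cite{SY} and Witten \cite{Wi}, nonnegative scalar curvature forces the ADM mass $m$ of an asymptotically flat manifold to be nonnegative. If the manifold is bounded by an outer minimizing minimal hypersurface of area $A$, the Riemannian Penrose inequality improves this to
\begin{equation}\label{rpi}
m\geq \frac12\left(\frac{A}{\omega_{n-1}}\right)^{\frac{n-2}{n-1}},
\end{equation}
where $\omega_{n-1}$ is the area of the unit sphere in $\R^n$. It is due to Huisken and Ilmanen \cite{HI} and Bray \cite{Br} for $n=3$, and to Bray and Lee \cite{BL} for $n\leq7$. A recent preprint of Bi and Zhu \cite{BZ} treats all dimensions.

Equality in \eqref{rpi} holds for the exterior Schwarzschild manifold, which is a graph in $\R^{n+1}$. Lam \cite{Lam} showed that for graphs one has an exact formula for the mass, and deduced a strengthening of \eqref{rpi} for convex horizons. His proof has two parts. The first writes the scalar curvature as a divergence by computing Christoffel symbols. Huang and Wu \cite{HW1} and de Lima and Gir\~ao \cite{dLG} later obtained such formulas from the shape operator. The second part is Minkowski's lower bound for the total mean curvature of the horizon. This is where the depth lies: \cite{Lam} and \cite{dLG} quote the Aleksandrov--Fenchel inequality for it, and \cite{HW2} relies on inverse mean curvature flow.

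We prove both parts directly. The main simplification is in the second, which becomes a single Jacobian estimate (Lemma \ref{mink}). In the first, a scaling law replaces the separate computations in the interior, at infinity and on the horizon. We now recall the setting. Throughout, $n\geq2$, repeated indices are summed, and subscripts on $f$ denote partial derivatives.

\begin{definition}
A smooth function $f$, defined outside a bounded subset of $\R^n$, is {\bf asymptotically flat} if for some $\tau>(n-2)/2$,
\[
|f_i|+|x||f_{ij}|+|x|^2|f_{ijk}|=O(|x|^{-\tau/2})\quad\text{as }|x|\to\infty .
\]
\end{definition}

\begin{definition}
The graph $M$ of $f$ has the metric $g_{ij}=\delta_{ij}+f_if_j$. With $S_r=\{|x|=r\}$, its {\bf ADM mass} is
\[
m=c_n\lim_{r\to\infty}\int_{S_r}(g_{ij,i}-g_{ii,j})\frac{x_j}{r}\,dS_r,
\qquad c_n=\frac1{2(n-1)\omega_{n-1}}.
\]
\end{definition}

We write $R$ for the scalar curvature of $M$ and $W=\sqrt{1+|\nabla f|^2}$, so that $dV_g=W\,dx$. The next three statements are Lam's.

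\begin{theorem}[Positive mass theorem for graphs]\label{pmt}
If $f:\R^n\to\R$ is smooth and asymptotically flat, then
\[
m=c_n\int_M\frac RW\,dV_g .
\]
Thus $m\geq0$ whenever $R\geq0$.
\end{theorem}

\begin{theorem}\label{pi}
Let $\Omega\subset\R^n$ be a bounded open set, possibly disconnected, with smooth boundary $\Sigma$. Let $f$ be a smooth asymptotically flat function on $\R^n\setminus\Omega$ which is constant on each component of $\Sigma$, with $|\nabla f|\to\infty$ at $\Sigma$. Then
\[
m=c_n\int_\Sigma H_0\,d\Sigma+c_n\int_M\frac RW\,dV_g,
\]
where $H_0$ is the sum of the principal curvatures of $\Sigma\subset\R^n$ for the normal pointing out of $\Omega$.
\end{theorem}

\begin{corollary}[Penrose inequality for graphs]\label{pic}
If in addition the components $\Omega_1,\dots,\Omega_k$ of $\Omega$ are convex, with boundaries $\Sigma_1,\dots,\Sigma_k$, then
\[
m\geq\sum_{i=1}^k\frac12\left(\frac{|\Sigma_i|}{\omega_{n-1}}\right)^{\frac{n-2}{n-1}}+c_n\int_M\frac RW\,dV_g .
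\]
In particular, \eqref{rpi} holds with $A=|\Sigma|$ when $R\geq0$.
\end{corollary}

\begin{remark}
Since $\nabla f$ blows up at $\Sigma$, smoothness there has its usual meaning: $f$ is smooth off $\overline\Omega$ and its graph is a smooth hypersurface with boundary. As in \cite[Definition 2.1]{HW2}, $C^2$ up to the boundary is enough. Integrals over $M$ are limits of integrals over $\{|x|<r\}$. The proofs show that this limit exists exactly when the one defining $m$ does, as is the case when $R$ is integrable.
\end{remark}

\section{Positive Mass Theorem for Graphs}

For a smooth vector field $Y$ on an open subset of $\R^n$, with Jacobian matrix $DY$, put
\[
P(Y)=(\dv Y)\,Y-D_YY .
\]

\begin{lemma}\label{P}
For every smooth function $\phi$,
\[
P(\phi Y)=\phi^2P(Y),\qquad \dv P(Y)=(\tr DY)^2-\tr\big((DY)^2\big).
\]
\end{lemma}

\begin{proof}
In $P(\phi Y)$ the term $\phi\,(D_Y\phi)\,Y$ occurs once with each sign. In $\partial_j(Y_j\partial_iY_i-Y_i\partial_iY_j)$ the second derivatives cancel, leaving $\partial_jY_j\,\partial_iY_i-\partial_jY_i\,\partial_iY_j$.
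\end{proof}

\begin{proof}[Proof of Theorem \ref{pmt}]
Let $v=\nabla f/W$. The Gauss map of $M$ is $(v,-1/W)$, so $Dv$ is the matrix of the shape operator in the coordinates $x$. By the Gauss equation and Lemma \ref{P},
\begin{equation}\label{bulk}
R=(\tr Dv)^2-\tr\big((Dv)^2\big)=\dv P(v).
\end{equation}
The ADM integrand is
\[
g_{ij,i}-g_{ii,j}=f_{ii}f_j-f_if_{ij}=P(\nabla f)_j .
\]
On $S_r$ this differs from $P(v)=W^{-2}P(\nabla f)$ by $O(r^{-2\tau-1})=o(r^{1-n})$. Hence
\begin{equation}\label{infinity}
m=c_n\lim_{r\to\infty}\int_{S_r}P(v)\cdot\frac xr\,dS_r .
\end{equation}
The divergence theorem now gives $m=c_n\int R\,dx$, and $dx=dV_g/W$.
\end{proof}

\section{Penrose Inequality for Graphs}

Equations \eqref{bulk} and \eqref{infinity} remain true in the presence of a horizon, so only the flux of $P(v)$ through it has to be found.

\begin{proof}[Proof of Theorem \ref{pi}]
Along $\partial M$ the tangent spaces of $M$ are vertical, so the height function has no critical point there. It is also locally constant on $\partial M$. Therefore level sets of $f$ foliate a collar of $\Sigma$ by hypersurfaces $\Sigma_\epsilon$ that converge to $\Sigma$ in $C^2$.

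Let $\nu$ be their unit normal field, pointing away from $\Omega$. Then $v=\pm|v|\nu$ and $D_\nu\nu\perp\nu$, so Lemma \ref{P} gives
\[
P(v)\cdot\nu=|v|^2P(\nu)\cdot\nu=|v|^2\dv\nu .
\]
Here $\dv\nu$ is the mean curvature of $\Sigma_\epsilon$, and $|v|\to1$ as $\epsilon\to0$. Thus the flux through $\Sigma_\epsilon$ tends to $\int_\Sigma H_0\,d\Sigma$. Apply the divergence theorem to \eqref{bulk} between $\Sigma_\epsilon$ and $S_r$, let $\epsilon\to0$, and use \eqref{infinity}.
\end{proof}

It remains to estimate the boundary term.

\begin{lemma}[Minkowski's inequality]\label{mink}
Let $\Sigma$ be the smooth boundary of a bounded convex open set in $\R^n$, and let $\overline H$ be the average of $H_0$ over $\Sigma$. Then
\[
\omega_{n-1}\leq\left(\frac{\overline H}{n-1}\right)^{n-1}|\Sigma| .
\]
\end{lemma}

\begin{proof}
We may assume that the shape operator $h=d\nu$ is positive definite. Indeed, if $\mu$ is the gauge function of the convex set about an interior origin, then the convex hypersurfaces $\{\mu+\epsilon|x|^2=1\}$ have this property and converge smoothly to $\Sigma$. The Gauss map $\nu$ is then a diffeomorphism from $\Sigma$ onto the unit sphere $\Sph$. We write $\nabla$ and $\bar\nabla$ for derivatives on $\Sigma$ and on $\Sph$.

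\smallskip
\emph{Step 1: a linear equation.} Since $\overline H-H_0$ has mean zero on the closed connected manifold $\Sigma$, the elliptic equation
\[
\dv_\Sigma(h^{-1}\nabla u)=\overline H-H_0
\]
has a smooth solution. Write it as $u=\psi\circ\nu$. The tangent spaces $T_x\Sigma$ and $T_{\nu(x)}\Sph$ are the same hyperplane, and both covariant derivatives are obtained by projecting onto it. By the chain rule, $h^{-1}\nabla u=(\bar\nabla\psi)\circ\nu$, and this field has covariant derivative $(\bar\nabla^2\psi)h$. The equation therefore reads
\begin{equation}\label{trace}
\tr\big((I+\bar\nabla^2\psi)\,h\big)=\overline H .
\end{equation}
Define $\Phi:\Sph\to\Sph$ by $\Phi(q)=\exp_q\bar\nabla\psi(q)$, using the exponential map of $\Sph$.

\smallskip
\emph{Step 2: a preimage for each point.} Fix $\xi\in\Sph$, let $c=\frac12\dist(\cdot,\xi)^2$ on $\Sph$, and let $p$ minimize $\psi+c$. We have $p\neq-\xi$, because $c$ decreases at rate $\pi$ in every direction from $-\xi$, while $\psi$ has a nonpositive derivative in some direction. So for $q$ near $p$ the function $c$ is smooth and
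\begin{equation}\label{const}
\exp_q\big(-\bar\nabla c(q)\big)=\xi .
\end{equation}
At the minimum point $p$,
\[
\bar\nabla\psi=-\bar\nabla c,\qquad B:=\bar\nabla^2\psi+\bar\nabla^2c\geq0 .
\]
In particular $\Phi(p)=\xi$.

\smallskip
\emph{Step 3: the Jacobian at that preimage.} The vector fields $\bar\nabla\psi$ and $-\bar\nabla c$ agree at $p$, and their difference has derivative $B$ there. Subtracting the derivative of \eqref{const} from that of $\Phi$ gives
\[
d\Phi_p=(d\exp_p)_{\bar\nabla\psi(p)}\circ B .
\]
Put $\theta=\dist(p,\xi)<\pi$. On the unit sphere, the first factor has Jacobian $(\sin\theta/\theta)^{n-2}\leq1$. The eigenvalues of $\bar\nabla^2c$ are $1$ and $\theta\cot\theta\leq1$, so $0\leq B\leq I+\bar\nabla^2\psi$.

At $x=\nu^{-1}(p)$ the matrix $Bh$ is conjugate to $h^{1/2}Bh^{1/2}\geq0$, and $\tr(Bh)\leq\overline H$ by \eqref{trace} and $h>0$. The inequality of arithmetic and geometric means yields
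\[
|\det d(\Phi\circ\nu)_x|\leq\det(Bh)\leq\left(\frac{\overline H}{n-1}\right)^{n-1}.
\]

Since $\xi$ was arbitrary, $\Phi\circ\nu$ maps the closed subset of $\Sigma$ on which its Jacobian obeys this bound onto all of $\Sph$. The lemma follows from the area formula.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pic}]
Lemma \ref{mink}, applied to $\Sigma_i$, rearranges to
\[
c_n\int_{\Sigma_i}H_0\,d\Sigma\geq\frac12\left(\frac{|\Sigma_i|}{\omega_{n-1}}\right)^{\frac{n-2}{n-1}}.
\]
Sum over $i$ and use Theorem \ref{pi}. The last assertion holds because $t\mapsto t^{(n-2)/(n-1)}$ is subadditive.
\end{proof}

\section{Discussion and Acknowledgements}

The plan of proof, a flux formula followed by Minkowski's inequality, is Lam's. The identity \eqref{bulk} goes back to Reilly \cite{Re}, and the closest earlier derivations of the mass formula are \cite{HW1} and \cite{dLG}. For Theorems \ref{pmt} and \ref{pi} we claim only the economy gained from $P(\phi Y)=\phi^2P(Y)$.

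The inequality in Lemma \ref{mink} is classical, and it cannot be bypassed: given Theorem \ref{pi}, it is equivalent to Corollary \ref{pic} for a connected horizon. To our knowledge the proof above is new. It uses the Alexandrov--Bakelman--Pucci method in the form due to Cabr\'e. Touching by squared distances and the formula for $d\Phi$ come from \cite{Ca1}, and solving a linear equation to make a trace constant comes from his proof of the isoperimetric inequality \cite{Ca2}. Brendle \cite{Bre} applied the method on the normal bundle, and Chang and Wang \cite{CW} used optimal transport. For closed hypersurfaces both obtain lower bounds of this kind with a nonsharp constant. Our contribution is to work on the Gauss sphere, with the coefficient $h^{-1}$ in the equation. This choice produces the product $(I+\bar\nabla^2\psi)h$ in \eqref{trace}, whose determinant controls the Jacobian with no loss on round spheres.

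The other proofs of Lemma \ref{mink} in all dimensions that we know need more. They pass through the Aleksandrov--Fenchel inequality, whose short proof in \cite{SvH} uses mixed discriminants and spectral theory, or through a nonlinear equation such as inverse mean curvature flow \cite{GL} or the $p$-Laplace equation \cite{AFM}. The nearest in spirit starts from an inequality of Perez \cite{Pe}, which is also proved by solving a linear equation. There the Gauss, Codazzi and Bochner formulas give a quadratic inequality involving the total scalar curvature of $\Sigma$, and a second argument along the parallel hypersurfaces is needed to reach the lemma.

Our proof uses convexity in an essential way. For $n=3$, Minkowski's inequality has recently been extended to all mean convex surfaces \cite{LL,FM,LW}, and Li and Li \cite{LL} draw the consequence for graphs. The case of equality in the Penrose inequality for graphs is treated in \cite{HW2}.

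\end{document}
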